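\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ab}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pol}{{\rm pol}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\title{A quasi-coherent resolution by polar chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorchinskiy and Rosly proved that the cohomology of a locally free sheaf on a smooth quasi-projective variety in characteristic zero is computed by the polar complex, a complex of logarithmic top forms on subvarieties. We give a short proof. Polar chains on open subsets form quasi-coherent sheaves that commute with \'etale base change. These sheaves are acyclic by the Bertini theorem, and an explicit homotopy on affine space shows that they resolve the canonical sheaf. The argument also removes the assumption of quasi-projectivity.
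\end{abstract}

\section{Introduction}

Let us begin with a smooth curve $X$. Locally on $X$, any prescribed residues are realized by a $1$-form with simple poles. Thus there is an exact sequence
$$
0\to\omega_X\to\Pc_X\to\bigoplus_{x}k(x)\to 0\,,
$$
where $x$ runs over the closed points and $\Pc_X(U)$ consists of the rational $1$-forms whose poles in $U$ are simple. The sequence is $\OO_X$-linear, so we may tensor it with a locally free sheaf $\F$. The sheaf $\Pc_X\otimes\F$ has no higher cohomology, because the number of poles is unbounded. Hence forms with simple poles and their residues compute the cohomology of $\omega_X\otimes\F$. Our purpose is to carry out this argument in all dimensions.

In general, a $p$-chain of the {\it polar complex} $\Pol_\bullet(X,\F)$ is a finite sum of $\F$-valued logarithmic $p$-forms on $p$-dimensional irreducible subvarieties of $X$, and its boundary is the sum of their residues. We prove (Theorem~\ref{theor-main}) that for every smooth irreducible variety $X$ of dimension $d$ over a field of characteristic zero one has, canonically,
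\begin{equation}\label{eq-main}
H^{d-p}(X,\omega_X\otimes\F)\cong H_p(\Pol_\bullet(X,\F))\,.
\end{equation}

Polar homology was introduced by Khesin and Rosly~\cite{KR}, who conjectured~\eqref{eq-main} for complex projective manifolds. Khesin, Rosly, and Thomas~\cite{KRT} proved the conjecture for $\F=\OO_X$. The theorem for quasi-projective $X$ and arbitrary $\F$ is due to Gorchinskiy and Rosly~\cite[Theorem~3.4]{GR}, and theirs is the only earlier proof in this generality that we know of. A related Gersten resolution, for sums of products of forms $df/f$ and without coefficients in a bundle, was recently given by Rovinsky~\cite{Rov}.

In~\cite{GR} the polar complex is sheafified so that a section over $U$ must still be logarithmic outside $U$. The resulting sheaves are flabby, but they are not $\OO_X$-modules, and they resolve only a subsheaf of abelian groups in $\omega_X\otimes\F$. A second theorem is then needed to compare the cohomology of the sheaf and of the subsheaf. It uses a logarithmic Grauert--Riemenschneider theorem, projective bundle and blow-up formulas for polar homology, and an induction with \v Cech coverings. Both theorems are proved for projective varieties first and then extended by compactifying $X$ and $\F$.

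We impose no condition outside $U$, and so obtain quasi-coherent sheaves. They are acyclic for a direct reason: a coherent cohomology class of positive degree is killed by the equation of a general member of a suitable linear system, and dividing a logarithmic form by this equation leaves it logarithmic. Exactness of the complex of sheaves is a local question that does not involve $\F$, and \'etale coordinates reduce it to $X=\Ab^d$. There a cycle $\alpha$ bounds the form $\frac{dt}{t}\wedge\alpha$ on the cylinder swept out by translating its support. The comparison theorem, its ingredients listed above, and the compactification all become unnecessary, as do forms of non-top degree.

Several ideas come from earlier work. Pushing forward $\frac{dt}{t}\wedge\alpha$ along a finite map is Quillen's trick~\cite[\S7, Theorem~5.11]{Q}, which was adapted to polar chains in~\cite[Section~4.4]{GR}; we need only its linear case, without coefficients. A homotopy of the same kind appears in~\cite[Lemma~3.5]{KRT}. General ample divisors are added to the poles in~\cite[Sections~4.4 and~4.5]{GR} as well. Testing top forms on valuations is customary in birational geometry, see for example~\cite{Gu}, and our \'etale base change is modelled on that for residual complexes~\cite[Chapter~VI]{RD}. The contribution of this paper is the quasi-coherent resolution and the proof it leads to.

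Section~\ref{sect-log} lists the classical theorems we use and contains two lemmas on logarithmic forms. In Section~\ref{sect-statement} we construct the polar complex and state the theorem; no result of \cite{GR,KR,KRT} is assumed. The proof occupies Section~\ref{sect-proof}. In Section~\ref{sect-further} we check that our isomorphism is the one found in~\cite{GR} and note a consequence for singular varieties.

\section{Logarithmic top forms}\label{sect-log}

We work over an arbitrary field $k$ of characteristic zero. A variety is a reduced separated $k$-scheme of finite type, and subvarieties are closed. A simple normal crossing divisor is reduced, has smooth components, and may be empty. Besides basic facts on quasi-coherent sheaves and \'etale morphisms, we use the following theorems.

\begin{itemize}
\item {\it The Hironaka theorem}~\cite{Hir}. Given an irreducible variety $Z$ and a subvariety $S\ne Z$, there is a proper birational morphism $f\colon V\to Z$ with $V$ smooth such that the set $f^{-1}(S)$ is a simple normal crossing divisor.
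\item {\it The Bertini theorem}~\cite[III.10.9 and III.10.9.2]{Har}. Let $s_0,\dots,s_m$ be sections, without common zeros, of an invertible sheaf on a smooth variety. For general $(a_j)\in k^{m+1}$, the zero scheme of $\sum a_js_j$ is a smooth divisor, possibly empty. (The case of a non-closed field follows because $k$ is infinite.)
\item {\it The residue theorem}~\cite{Tate}. Let $L$ be a function field in one variable over a field $E\supset k$, and let $\gamma\in\Omega^1_{L/E}$. Then $\sum_w\Tr_{\kappa(w)/E}\res_w\gamma=0$, where $w$ runs over the places of $L/E$ and $\kappa(w)$ is the residue field.
\end{itemize}

Let $K$ be a finitely generated field of transcendence degree $n$ over $k$, and put $\omega_K:=\Omega^n_{K/k}$. A valuation $v$ of $K$ is {\it divisorial} if its ring $\OO_v$ is the local ring of a prime divisor on a normal variety with function field $K$. Choose a uniformizer $t$ and elements $x_2,\dots,x_n\in\OO_v$ that lift a transcendence basis of $\kappa(v)$. Then $dt,dx_2,\dots,dx_n$ is a basis of $\Omega^1_{\OO_v/k}$. Put
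$$
\theta_v:=\frac{dt}{t}\wedge dx\,,\qquad dx:=dx_2\wedge\ldots\wedge dx_n\,.
$$
A form $\alpha\in\omega_K$ is {\it logarithmic at $v$} if it has at most a simple pole, that is, $\alpha=g\,\theta_v$ with $g\in\OO_v$. Its Poincar\'e residue $\res_v\alpha:=\bar g\,d\bar x\in\omega_{\kappa(v)}$ is independent of the choices, and it vanishes exactly when $\alpha$ is regular at $v$.

For a finite extension $L/K$ we have $\omega_L=L\otimes_K\omega_K$, so the field trace gives a map $\Tr_{L/K}\colon\omega_L\to\omega_K$. The extensions of $v$ to $L$ are again divisorial, as one sees by normalizing in $L$.

\begin{lemma}\label{lemma-trace}
If $\alpha\in\omega_L$ is logarithmic at all extensions $w$ of $v$, then $\Tr_{L/K}\alpha$ is logarithmic at $v$, and
$$
\res_v\Tr_{L/K}\alpha=\sum_{w}\Tr_{\kappa(w)/\kappa(v)}\res_w\alpha\,.
$$
\end{lemma}
\begin{proof}
Write $t=u_wt_w^{e_w}$, where $u_w$ is a unit and $t_w$ is a uniformizer of $\OO_w$, and define $\theta_w$ using $t_w$ and the same $x_i$. Then $\theta_v\in(e_w+t_w\OO_w)\,\theta_w$. Since $e_w\neq0$ in $k$, it follows that $\alpha=g\,\theta_v$ with $g\in R:=\bigcap_w\OO_w$, and that $\res_w\alpha=e_w\,\bar g\,d\bar x$.

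We have $\Tr_{L/K}\alpha=\Tr_{L/K}(g)\,\theta_v$. The ring $R$ is the integral closure of $\OO_v$ in $L$, so it is a finite free $\OO_v$-module. Hence $\Tr_{L/K}(g)$ lies in $\OO_v$ and reduces to the trace of $g$ on $R/tR=\prod_w\OO_w/(t_w^{e_w})$. Filtering each factor by powers of $t_w$, we find that this trace is $\sum_we_w\Tr_{\kappa(w)/\kappa(v)}(\bar g)$.
\end{proof}

Now let $Z$ be an irreducible variety with function field $K$. A valuation $v$ has a {\it center} on $Z$ if $\OO_v$ dominates the local ring of a point of $Z$. We use the valuative criterion freely: centers lift along proper morphisms. Let $\E$ be a locally free sheaf of finite rank on $Z$, with generic fiber $\E_K$. An element of $\omega_K\otimes_K\E_K$ is called logarithmic at a divisorial valuation with a center on $Z$ if its coordinates in a frame of $\E$ near the center are logarithmic.

A {\it model} of $Z$ is a triple $(V,f,W)$, where $V$ is smooth and irreducible, $f\colon V\to Z$ is proper and birational, and $W\subset V$ is a simple normal crossing divisor. The model is {\it adapted} to $\alpha\in\omega_K\otimes_K\E_K$ if $\alpha$ is a regular section of $\omega_V\otimes f^*\E$ on $V\smallsetminus W$. Any finite set of such elements has a common adapted model: apply the Hironaka theorem to a subvariety containing their poles and the singular locus of $Z$.

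\begin{lemma}\label{lemma-criterion}
For $\alpha\in\omega_K\otimes_K\E_K$ the following are equivalent:
\begin{itemize}
\item[(a)] $\alpha\in H^0(V,\omega_V(W)\otimes f^*\E)$ for some model $(V,f,W)$;
\item[(b)] $\alpha$ is logarithmic at every divisorial valuation with a center on $Z$;
\item[(c)] $\alpha\in H^0(V,\omega_V(W)\otimes f^*\E)$ for every model adapted to $\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume (a). A valuation $v$ as in (b) has a center on $V$. Near this center choose \'etale coordinates $y_1,\dots,y_n$ such that $W$ is given by $y_1\cdots y_r=0$. Each coordinate of $\alpha$ has the shape
$$
g\,\frac{dy_1}{y_1}\wedge\ldots\wedge\frac{dy_r}{y_r}\wedge dy_{r+1}\wedge\ldots\wedge dy_n\,,\qquad g,y_i\in\OO_v\,.
$$
Writing $y_i$ as a unit times a power of $t$, we see that each of these $1$-forms lies in the $\OO_v$-span of $dt/t,dx_2,\dots,dx_n$. So the product lies in $\OO_v\theta_v$, which gives (b). Applying (b) to the components of $W$ gives (c). Finally, (c) implies (a) because adapted models exist.
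\end{proof}

\section{Statement of the theorem}\label{sect-statement}

We recall the definitions of~\cite[Section~3.1]{GR}.

\begin{defin}
An element of $\omega_K\otimes_K\E_K$ is {\it polar} on $Z$ if it satisfies condition (a) of Lemma~\ref{lemma-criterion}. We write $\Pol_Z(\E)$ for the set of polar elements, and $\Pol_Z$ when $\E=\OO_Z$.
\end{defin}

By condition (b), the set $\Pol_Z(\E)$ is an $\OO(Z)$-module, and being polar is a Zariski local property on $Z$ that can be checked coordinatewise in local frames of $\E$.

Let $B\subset Z$ be a prime divisor with generic point $\eta_B$. Let $V\to Z$ be proper and birational with $V$ normal, for example the normalization or a model. A valuation of $K$ centered at $\eta_B$ has a center on $V$, which has codimension one because it maps to $\eta_B$. Hence the valuations centered at $\eta_B$ are exactly those of the finitely many prime divisors of $V$ that map onto $B$. Summing over them, we define
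\begin{equation}\label{eq-res}
\res_{ZB}\alpha:=\sum_v\Tr_{\kappa(v)/k(B)}\res_v\alpha\in\omega_{k(B)}
\end{equation}
for any form $\alpha$ that is polar near $\eta_B$. For $g$ regular at $\eta_B$ we have
\begin{equation}\label{eq-linear}
\res_{ZB}(g\alpha)=g|_B\cdot\res_{ZB}\alpha\,.
\end{equation}
So $\res_{ZB}$ is also defined on $\Pol_Z(\E)$, coordinatewise in any frame near $\eta_B$.

\begin{defin}
Let $\F$ be a locally free sheaf of finite rank on a variety $X$, and let $X_{(p)}$ be the set of $p$-dimensional irreducible subvarieties of $X$. The {\it polar complex} has terms
$$
\Pol_p(X,\F):=\bigoplus_{Z\in X_{(p)}}\Pol_Z(\F|_Z)\,,
$$
and its differential $\partial$ has components $\res_{ZB}$. We put $\Pol_\bullet(X):=\Pol_\bullet(X,\OO_X)$.
\end{defin}

A proper morphism $f\colon Y\to X$ defines a map $f_*\colon\Pol_p(Y)\to\Pol_p(X)$. Namely, let $T\in Y_{(p)}$, $Z=f(T)$, and $\alpha\in\Pol_T$. If $\dim Z<p$, put $f_*\alpha:=0$. Otherwise put $f_*\alpha:=\Tr_{k(T)/k(Z)}\alpha$. This form is polar by Lemmas~\ref{lemma-trace} and~\ref{lemma-criterion}(b), since all extensions of a valuation with a center on $Z$ have centers on $T$.

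The next proposition shows that the polar complex is well defined. It goes back to~\cite{KR}, and we prove it for completeness.

\begin{prop}\label{prop-complex}\hspace{0cm}
\begin{itemize}
\item[(i)] If $\alpha$ is polar on $Z$, then $\res_{ZB}\alpha$ is polar on $B$, and it vanishes for all but finitely many $B$.
\item[(ii)] For a proper morphism $f$, we have $\partial f_*=f_*\partial$.
\item[(iii)] We have $\partial^2=0$.
\end{itemize}
\end{prop}
\begin{proof}
Assertions (i) and (iii) are local, so we take trivial coefficients throughout.

(i) Choose a model with $\alpha\in H^0(V,\omega_V(W))$. Only the components $W_i$ of $W$ contribute to~\eqref{eq-res}. The residue along $W_i$ is polar on $W_i$, because it has at most simple poles along the simple normal crossing divisor cut out by the other components. Thus $\res_{ZB}\alpha$ is a sum of push-forwards of polar forms, taken over those $W_i$ that map onto $B$.

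(ii) Let $T$, $Z$, $\alpha$ be as in the definition of $f_*$, and let $B\in Z_{(p-1)}$. By transitivity of the trace, the component of $f_*\partial\alpha$ at $B$ is
\begin{equation}\label{eq-push}
\sum_w\Tr_{\kappa(w)/k(B)}\res_w\alpha\,,
\end{equation}
where $w$ runs over the non-trivial valuations of $k(T)$ whose center on $T$ maps to $\eta_B$. (Such a center necessarily has codimension one.) If $\dim Z=p$, these are the extensions of the valuations of $k(Z)$ centered at $\eta_B$, so~\eqref{eq-push} equals $\res_{ZB}f_*\alpha$ by Lemma~\ref{lemma-trace}. If $\dim Z<p$, then $f_*\alpha=0$, $B=Z$, and the $w$ are the places of $k(T)/k(B)$. Write $\alpha=\gamma\wedge dx_2\wedge\ldots\wedge dx_p$, where $\gamma\in\Omega^1_{k(T)/k(B)}$ and the $x_i$ form a transcendence basis of $k(B)$. Then~\eqref{eq-push} vanishes by the residue theorem for $\gamma$.

(iii) By (ii), it suffices to treat a form in $H^0(V,\omega_V(W))$ as a chain on a model $V$. Its second boundary is supported on the components $C$ of the intersections $W_i\cap W_j$, $i\ne j$. Each $C$ lies on exactly two components of $W$. Near its generic point the form is $\frac{dy_i}{y_i}\wedge\frac{dy_j}{y_j}\wedge\beta$ with $\beta$ regular, and the two iterated residues are $\beta|_C$ and $-\beta|_C$.
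\end{proof}

\begin{theor}\label{theor-main}
Let $\F$ be a locally free sheaf of finite rank on a smooth irreducible variety $X$ of dimension $d$. For every $p$ there is a canonical isomorphism, functorial in $\F$,
$$
H^{d-p}(X,\omega_X\otimes_{\OO_X}\F)\cong H_p(\Pol_\bullet(X,\F))\,.
$$
\end{theor}

\section{Proof of the theorem}\label{sect-proof}

\subsection{Sheaves of polar chains}

For an irreducible variety $Z$ and a non-empty open subset $U\subset Z$, put
$$
\Pc_Z(U):=\Pol_U\subset\omega_{k(Z)}\,.
$$
Lemma~\ref{lemma-criterion}(b) shows that $\Pc_Z$ is a subsheaf of $\OO_Z$-modules in the constant sheaf $\omega_{k(Z)}$, and that $H^0(Z,\Pc_Z\otimes\E)=\Pol_Z(\E)$ for locally free $\E$. On a variety $X$, put
$$
\Pc_p:=\bigoplus_{Z\in X_{(p)}}i_{Z*}\Pc_Z\,,
$$
where $i_Z$ is the embedding of $Z$. On a Noetherian space, sections and cohomology commute with direct sums and filtered direct limits~\cite[III.2.9]{Har}. In particular, $\Pc_p(U)=\Pol_p(U)$. The differential $\partial$ commutes with restriction to open subsets and is $\OO_X$-linear by~\eqref{eq-linear}. We obtain a complex of $\OO_X$-modules $\Pc_\bullet$ such that
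\begin{equation}\label{eq-sections}
H^0(X,\Pc_\bullet\otimes\F)=\Pol_\bullet(X,\F)\,.
\end{equation}

\begin{theor}\label{theor-acyclic}
For every irreducible variety $Z$ and every locally free sheaf $\E$ on $Z$, we have $H^i(Z,\Pc_Z\otimes\E)=0$ for $i>0$.
\end{theor}

\begin{theor}\label{theor-resol}
On a smooth irreducible variety $X$ of dimension $d$, the sequence
$$
0\to\omega_X\to\Pc_d\xrightarrow{\partial}\Pc_{d-1}\xrightarrow{\partial}\ldots\xrightarrow{\partial}\Pc_0\to0
$$
is exact.
\end{theor}

Together these say that $\Pc_\bullet\otimes\F$ is an acyclic resolution of $\omega_X\otimes\F$, so Theorem~\ref{theor-main} follows from~\eqref{eq-sections}. We prove them in Subsections~\ref{sub-acyclic} and~\ref{sub-cylinder}, after one lemma that serves both.

\subsection{\'Etale base change}

\begin{lemma}\label{lemma-etale}
Let $X'=\Spec A'\to X=\Spec A$ be an \'etale morphism of affine varieties. Then pull-back of forms gives an isomorphism of complexes
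$$
A'\otimes_A\Pol_\bullet(X)\cong\Pol_\bullet(X')\,.
$$
In particular, the sheaves $\Pc_Z$ are quasi-coherent.
\end{lemma}
\begin{proof}
A prime will denote base change to $X'$. Let $Z\in X_{(p)}$ and $K=k(Z)$. The scheme $Z'$ is reduced, its irreducible components $Z'_j$ have dimension $p$, and $A'\otimes_AK=\prod_jk(Z'_j)$. Every member of $X'_{(p)}$ is such a component for exactly one $Z$, namely the closure of its image. Since $A'$ is flat over $A$, both sides of the desired equality
\begin{equation}\label{eq-summand}
A'\otimes_A\Pol_Z=\bigoplus\nolimits_j\Pol_{Z'_j}
\end{equation}
are submodules of $A'\otimes_A\omega_K=\bigoplus_j\omega_{k(Z'_j)}$.

The base change of a model $(V,f,W)$ of $Z$ is a disjoint union of models of the $Z'_j$, and flat base change gives
\begin{equation}\label{eq-flat}
A'\otimes_AH^0(V,\omega_V(W))=H^0(V',\omega_{V'}(W'))\,.
\end{equation}
This proves the inclusion $\subset$ in~\eqref{eq-summand}. Conversely, write an element $\alpha'$ of the right-hand side of~\eqref{eq-summand} as $\sum a_i\otimes\alpha_i$ with $a_i\in A'$ and $\alpha_i\in\omega_K$. Choose a model adapted to all the $\alpha_i$. Its base change is adapted to $\alpha'$. By Lemma~\ref{lemma-criterion}(c), $\alpha'$ lies in the module~\eqref{eq-flat}, and hence in $A'\otimes_A\Pol_Z$.

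Both differentials are $A'$-linear, so it remains to compare them on $1\otimes\alpha$ for $\alpha\in\Pol_Z$. Compute~\eqref{eq-res} on $V$ and on $V'$. The prime divisors of $V'$ that map onto components of $B'$ are the components of $D'$, where $D$ runs over the prime divisors of $V$ that map onto $B$. The Poincar\'e residue along $D$ commutes with pull-back, since a local equation of $D$ pulls back to a reduced local equation of $D'$. The trace also commutes with it, since the base change of $\Tr_{k(D)/k(B)}$ is the trace of $A'\otimes_Ak(D)$ over $A'\otimes_Ak(B)$. So the differentials agree.

For the last assertion, apply~\eqref{eq-summand} to an affine open subset $\Spec A$ of $Z$ and to $A'=A[1/g]$.
\end{proof}

\subsection{Vanishing of higher cohomology}\label{sub-acyclic}

\begin{proof}[Proof of Theorem~\ref{theor-acyclic}]
First let $Z$ be quasi-projective. Being quasi-coherent, $\Pc_Z$ is the filtered union of its coherent subsheaves. So any class in $H^i(Z,\Pc_Z\otimes\E)$ is the image of a class $c\in H^i(Z,\Gc\otimes\E)$ for a coherent $\Gc\subset\Pc_Z$. Choose finitely many generators of $\Gc$ on the members of a finite affine covering, and a model $(V,f,W)$ of $Z$ adapted to all of them. Lemma~\ref{lemma-criterion}(c), applied on each member, gives
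$$
\Gc\subset f_*\omega_V(W)\,.
$$

Choose an ample invertible sheaf $\LL$ on $Z$ with sections $s_0,\dots,s_m$ such that the open sets $U_j=\{s_j\ne0\}$ are affine and cover $Z$. The direct limit of the sheaves $\Gc\otimes\E\otimes\LL^N$ under multiplication by $s_j$ is the direct image of $(\Gc\otimes\E)|_{U_j}$ under the affine morphism $U_j\to Z$. Hence
$$
\varinjlim_N H^i(Z,\Gc\otimes\E\otimes\LL^N)=H^i(U_j,\Gc\otimes\E)=0\,.
$$
So there is an $N$ such that $s_j^Nc=0$ for all $j$. Then $sc=0$ for every section $s=\sum a_js_j^N$ with $a_j\in k$.

Take the $a_j$ general and let $H$ be the divisor of $f^*s$. By the Bertini theorem, applied to $V$ and to all intersections of components of $W$, the divisor $W+H$ has simple normal crossings. Therefore $f_*\omega_V(W+H)\subset\Pc_Z$, and the inclusion $\Gc\subset\Pc_Z$ factors as
$$
\Gc\xrightarrow{\ s\ }\Gc\otimes\LL^N\xrightarrow{\ 1/s\ }f_*\omega_V(W+H)\subset\Pc_Z\,.
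$$
After tensoring with $\E$, the first arrow kills $c$. This settles the quasi-projective case, which is all that is needed when $X$ is quasi-projective.

For arbitrary $Z$, Chow's lemma~\cite[5.6]{EGA} provides a proper birational morphism $\pi\colon Y\to Z$ with $Y$ irreducible and quasi-projective. By the case just proved, $\Pc_Y\otimes\pi^*\E$ has no higher cohomology on any open subset of $Y$, and so it has no higher direct images. Its direct image is $\Pc_Z\otimes\E$ by Lemma~\ref{lemma-criterion}(b). Hence $H^i(Z,\Pc_Z\otimes\E)=H^i(Y,\Pc_Y\otimes\pi^*\E)=0$.
\end{proof}

\subsection{A Poincar\'e lemma}\label{sub-cylinder}

\begin{lemma}\label{lemma-Poincare}
We have $H_p(\Pol_\bullet(\Ab^d))=0$ for $p<d$.
\end{lemma}
\begin{proof}
A given $p$-cycle lies in $\Pol_p(S)$ for some hypersurface $S=\{g=0\}$. Choose a vector $u\in k^d$ at which the top degree part of the polynomial $g$ does not vanish. The morphism
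$$
\psi\colon S\times\Ab^1\to\Ab^d\,,\qquad(z,t)\mapsto y=z+tu\,,
$$
is finite. Indeed, $g(y-tu)=0$ is an equation for $t$ whose leading coefficient lies in $k^*$, and $z=y-tu$.

For an irreducible subvariety $Z\subset S$ and $\alpha\in\Pol_Z$, consider the form
$$
h(\alpha):=\frac{dt}{t}\wedge\alpha
$$
on $Z\times\Ab^1$. Choose a model with $\alpha\in H^0(V,\omega_V(W))$. On $V\times\Ab^1$, the poles of $h(\alpha)$ are simple and lie on the simple normal crossing divisor $(V\times\{0\})\cup(W\times\Ab^1)$. So $h(\alpha)$ is polar. Its residue along $V\times\{0\}$ is $\alpha$, and its residue along $W_i\times\Ab^1$ is $-\frac{dt}{t}\wedge\res_{W_i}\alpha$. The divisor $W_i\times\Ab^1$ contributes to $\partial h(\alpha)$ only when $W_i$ maps onto a divisor $B\subset Z$, and the trace from $k(W_i)(t)$ to $k(B)(t)$ sends $\frac{dt}{t}\wedge\beta$ to $\frac{dt}{t}\wedge\Tr_{k(W_i)/k(B)}\beta$. Extending $h$ additively to $\Pol_\bullet(S)$, we get
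$$
\partial h(\alpha)=\sigma_*\alpha-h(\partial\alpha)\,,
$$
where $\sigma\colon S\to S\times\Ab^1$ is the zero section. Now $\psi\circ\sigma$ is the embedding of $S$. By Proposition~\ref{prop-complex}(ii), every cycle $\alpha\in\Pol_p(S)$ therefore satisfies $\alpha=\partial\,\psi_*h(\alpha)$ in $\Pol_\bullet(\Ab^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor-resol}]
Regular top forms on an open subset of $X$ are polar and have no residues. Conversely, a polar top form without residues is regular in codimension one, and hence regular. So the kernel of $\Pc_d\to\Pc_{d-1}$ is $\omega_X$.

The affine open subsets $U\subset X$ that admit an \'etale morphism to $\Ab^d$ form a basis of the topology. For such $U$ and $p<d$, flatness and Lemmas~\ref{lemma-etale} and~\ref{lemma-Poincare} give
$$
H_p(\Pc_\bullet(U))=\OO(U)\otimes_{\OO(\Ab^d)}H_p(\Pol_\bullet(\Ab^d))=0\,.
$$
This proves Theorem~\ref{theor-resol}, and with it Theorem~\ref{theor-main}.
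\end{proof}

\section{Further properties of the resolution}\label{sect-further}

\subsection{A comparison with the flabby resolution}

For smooth quasi-projective $X$, Gorchinskiy and Rosly use the complex of sheaves
$$
\underline{\Pol}_{\,p}(X,\F)(U)=\bigoplus_{Z\in X_{(p)},\ Z\cap U\ne\varnothing}\Pol_Z(\F|_Z)\,.
$$
They show that it resolves a subsheaf $(\omega_X\otimes\F)_{\pol}$ of $\omega_X\otimes\F$, and that the inclusion of this subsheaf is bijective on cohomology~\cite[Theorems~4.4 and~4.5]{GR}. Our argument bypasses these two intermediate statements and does not reprove them.

The final isomorphisms are nevertheless the same. Restricting polar elements from $Z$ to $Z\cap U$ defines a morphism of complexes $\underline{\Pol}_{\,\bullet}(X,\F)\to\Pc_\bullet\otimes\F$. It is the identity on global sections and extends the inclusion $(\omega_X\otimes\F)_{\pol}\subset\omega_X\otimes\F$. The claim follows because the map from the cohomology of global sections of a resolution to the cohomology of the resolved sheaf is natural.

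\subsection{Singular varieties}

Theorem~\ref{theor-acyclic} does not require smoothness. So for an arbitrary variety $X$, the homology of $\Pol_\bullet(X,\F)$ is the hypercohomology of the quasi-coherent complex $\Pc_\bullet\otimes\F$. Also, for an open covering $X=U_1\cup U_2$, the vanishing of $H^1(X,\Pc_p\otimes\F)$ gives an exact sequence of complexes
$$
0\to\Pol_\bullet(X,\F)\to\Pol_\bullet(U_1,\F)\oplus\Pol_\bullet(U_2,\F)\to\Pol_\bullet(U_1\cap U_2,\F)\to0\,.
$$
Thus polar homology has a Mayer--Vietoris sequence on every variety.

\begin{thebibliography}{99}

\bibitem{GR} S.~Gorchinskiy, A.~Rosly, {\it A polar complex for locally free sheaves}, Int. Math. Res. Not. (2015), no.~10, 2784--2829; arXiv:1101.5114.

\bibitem{EGA} A.~Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES {\bf 8} (1961).

\bibitem{Gu} S.~G\"unther, {\it Valuation theoretic methods in the birational geometry of algebraic varieties}, arXiv:1610.09809.

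\bibitem{RD} R.~Hartshorne, {\it Residues and duality}, Lecture Notes in Math. {\bf 20}, Springer, 1966.

\bibitem{Har} R.~Hartshorne, {\it Algebraic geometry}, Graduate Texts in Math. {\bf 52}, Springer, 1977.

\bibitem{Hir} H.~Hironaka, {\it Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. {\bf 79} (1964), 109--203, 205--326.

\bibitem{KR} B.~Khesin, A.~Rosly, {\it Polar homology}, Canad. J. Math. {\bf 55} (2003), 1100--1120; arXiv:math/0009015.

\bibitem{KRT} B.~Khesin, A.~Rosly, R.~Thomas, {\it A polar de Rham theorem}, Topology {\bf 43} (2004), 1231--1246; arXiv:math/0305081.

\bibitem{Q} D.~Quillen, {\it Higher algebraic $K$-theory I}, Lecture Notes in Math. {\bf 341}, Springer, 1973, 85--147.

\bibitem{Rov} M.~Rovinsky, {\it Gersten resolutions for logarithmic forms}, arXiv:2611.11933.

\bibitem{Tate} J.~Tate, {\it Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 1} (1968), 149--159.

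\end{thebibliography}

\end{document}
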